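\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{MainThm}{Theorem}
\renewcommand{\theMainThm}{\Alph{MainThm}}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rk}[Thm]{Remark}
\newtheorem{Ex}[Thm]{Example}

\newcommand{\IE}{\mathbb{E}}
\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\hR}{\widehat{R}}
\newcommand{\sat}{\mathrm{sat}}
\newcommand{\id}[1]{\langle #1\rangle}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Dir}{Dir}
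\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\gr}{gr}

\begin{document}

\title[Idealistic exponents and saturated polyhedra]{Idealistic exponents: Saturated polyhedra, optimal parameters, equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We attach to an idealistic exponent a characteristic polyhedron that does not depend on the pair representing it, and we find the exact condition on the tangent cone under which one system of parameters always computes it. With no condition at all, finitely many systems compute both this polyhedron and Schober's polyhedron of a pair, so both are rational. We also show that polyhedra detect Hironaka's equivalence of pairs on every excellent regular scheme.
\end{abstract}

\maketitle

\section*{Introduction}

Hironaka's characteristic polyhedron \cite{Hi67} supplies invariants that control the resolution of excellent surfaces and threefolds \cite{CJSa,CP19}. Schober \cite{Sc} adapted it to pairs $\IE=(J,b)$. His aim was to obtain intrinsic data on idealistic exponents, the classes $\IE_\sim$ of pairs under Hironaka's equivalence relation $\sim$.

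Let $(R,M,K)$ be a regular local ring, let $\IE=(J,b)$ be a pair with $J\subset M^b$, and let $(u)=(u_1,\ldots,u_e)$ be part of a regular system of parameters. Denote by $\cY$ the set of systems $(y)$ that extend $(u)$ to a regular system of parameters of $\hR$. Each of them gives a projected polyhedron $\Delta(\IE;u;y)\subset\IR^e_{\ge0}$, and the characteristic polyhedron of the pair is
\[
\Delta(\IE;u)=\bigcap_{y\in\cY}\Delta(\IE;u;y).
\]
The main results of \cite{Sc} on this set are proved under the hypothesis
\begin{equation}\tag{H}
\text{the directrix of $(J\cdot R/\id{u},\,b)$ is zero.}
\end{equation}
They say that $\Delta(\IE;u)=\Delta(\IE;u;y^*)$ for some $y^*\in\cY$, and that the number $\inf\{|v|\mid v\in\Delta(\IE;u)\}$ is invariant under $\sim$ \cite[Theorems B and C]{Sc}.

Two difficulties remain. Without (H), there need not be such a $y^*$ \cite[Example 3.12]{Sc}. Moreover, equivalent pairs can have different polyhedra \cite[Example 3.6]{Sc}. Even (H) depends on the representative, as $(u_1y_1,2)\sim(\id{u_1,y_1},1)$ shows. The papers \cite{CP15,CS,Sc26} keep (H), or its analogue for ideals, and study when $y^*$ can be found in $R$. Here we address the two difficulties. First, we remove the hypothesis.

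\begin{MainThm}[Theorem~\ref{Thm:finite}]\label{A}
For every $R$, $\IE$ and $(u)$ there are finitely many $y^{(1)},\ldots,y^{(s)}\in\cY$ such that every $\Delta(\IE;u;y)$ contains one of the $\Delta(\IE;u;y^{(i)})$. In particular,
\[
\Delta(\IE;u)=\Delta(\IE;u;y^{(1)})\cap\cdots\cap\Delta(\IE;u;y^{(s)})
\]
is always a rational polyhedron.
\end{MainThm}

The number $s$ cannot be bounded, even for $\dim R=3$ and fixed $b$ (Example~\ref{Ex:many}).

To remove the dependence on the representative, we keep only those inequalities of a polyhedron $P$ whose coefficients are at most one. Put
\[
\begin{aligned}
W(P)&:=\{w\in(0,1]^e\mid w\cdot v\ge1\text{ for all }v\in P\},\\
P^{\sat}&:=\{v\in\IR^e_{\ge0}\mid w\cdot v\ge1\text{ for all }w\in W(P)\}.
\end{aligned}
\]
Lemma~\ref{Lem:sat} computes the \emph{saturation} $P^\sat$ from the vertices of $P$. We define
\[
\Sigma(\IE;u;y):=\Delta(\IE;u;y)^{\sat},\qquad
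\Sigma(\IE;u):=\bigcap_{y\in\cY}\Sigma(\IE;u;y).
\]
Saturated polyhedra are invariants of the idealistic exponent, and together they determine it.

\begin{MainThm}[Theorem~\ref{Thm:criterion}]\label{B}
Let $\IE_1,\IE_2$ be pairs on an excellent regular irreducible scheme $Z$. Then $\IE_1\sim\IE_2$ if and only if
\[
\Sigma(\IE_1[t];u;y)=\Sigma(\IE_2[t];u;y)
\]
for every finite system of variables $(t)$, every $z\in Z[t]$, and every regular system of parameters $(u,y)$ at $z$. It suffices to test the case $e=1$.
\end{MainThm}

Hence $\Sigma(\IE;u)$ depends only on $\IE_\sim$ and $(u)$. We call it the \emph{characteristic polyhedron of the idealistic exponent}. For it, Schober's attainment theorem holds under a hypothesis that is weaker than (H), invariant under $\sim$, and best possible. Let $\pi$ be the linear map from the tangent space to $K^e$ given by the initial forms of $(u)$. Call an index $i$ \emph{free} if the $i$-th unit vector lies in $\pi(\Dir(\IE))$.

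\begin{MainThm}[Theorem~\ref{Thm:attained}]\label{C}
If $\pi$ is injective on $\Dir(\IE)$, or if at most one index is free, then $\Sigma(\IE;u)=\Sigma(\IE;u;y^*)$ for some $y^*\in\cY$. In every other case the conclusion fails for some pair with the same tangent cone as $\IE$.
\end{MainThm}

The injectivity holds, for instance, in Schober's counterexample \cite[Example 3.12]{Sc}. Our last main result says that saturating discards no invariant information.

\begin{MainThm}[Theorem~\ref{Thm:optimal}]\label{D}
Let $R$ be excellent.
\begin{enumerate}
\item Two rational polyhedra $P,Q\subset\{|v|\ge1\}$ are the characteristic polyhedra of two equivalent pairs satisfying {\rm(H)} if and only if $P^\sat=Q^\sat$.
\item If $R$ has Hasse--Schmidt derivatives along $(u)$, then $\Sigma(\IE;u)$ is the largest of the polyhedra $\Delta(\IE_1;u)$ with $\IE_1\sim\IE$.
\end{enumerate}
\end{MainThm}

We do not prove (2) without derivatives. For schemes of finite type over $\IZ$, this leaves out only the points of mixed characteristic $p$ with $p\in\id{u}+M^2$. None of the other results has such a restriction. In the last section we extend Theorems C and D of \cite{Sc} from one linear form to all rational weights in $(0,1]^e$.

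Several ingredients come from earlier work. The blowups in Lemma~\ref{Lem:val-to-seq} are those of Cossart \cite{Co} and Cossart--Jannsen--Schober \cite{CJSc}, who use them to show that the polyhedron of an ideal does not depend on the embedding. The bound $w_i\le1$ already occurs as a hypothesis in \cite{Co}. Over a perfect field, equivalence is known to be characterized by the integral closure of the differential saturation \cite{Hi05,BGV}; our criterion needs neither a base field nor differential operators. Blowing up along the graph of an arc, as in Lemma~\ref{Lem:seq-to-val}, is borrowed from the theory of Nash multiplicity sequences, see \cite{BEP}. The proof of Theorem~\ref{C} adapts Hironaka's study of solvable vertices \cite{Hi67}. Theorem~\ref{A} combines strong Artin approximation \cite{PP} with a theorem of Maclagan \cite{Ma}.

\smallskip
\noindent\emph{Remark on notation:}
We use multi-indices, $|v|$ is the sum of the entries of $v$, and $\epsilon_i$ is the $i$-th unit vector. Capital letters $U_i,Y_j,X_i$ denote initial forms. For $w\in\IR^e_{>0}$ we write $\bar w$ for the vector with entries $\min(w_i,1)$. We assume $e\ge1$.

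\section{Pairs, polyhedra and monomial valuations}

Let $Z$ be a regular irreducible Noetherian scheme, and write $Z[t]=Z\times\Spec\IZ[t]$ for a finite system of variables $(t)$. \emph{Whenever the relations $\subset$ or $\sim$ between pairs are used, the ambient scheme or ring is assumed to be excellent.}

\begin{Def}
A \emph{pair} $\IE=(J,b)$ consists of a coherent ideal $J\subset\cO_Z$ and an integer $b\ge1$. Put $\Sing(\IE)=\{z\mid\ord_zJ\ge b\}$.

A \emph{local sequence of blowups} (LSB) over $Z_0=Z$ consists of non-empty open sets $Z_i^\circ\subset Z_i$, regular closed subschemes $D_i\subset Z_i^\circ$, and the blowups $Z_{i+1}\to Z_i^\circ$ of the $D_i$, for $0\le i<\ell$. Let $H_i\subset\cO_{Z_i}$ be the product of the pullbacks of the first $i$ exceptional ideals. The LSB is \emph{permissible} for $\IE$ if, inductively, $D_i$ lies in the singular locus of the transform $(H_i^{-b}J\cO_{Z_i},b)$.

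We write $\IE_1\subset\IE_2$ if, for all $(t)$, every LSB over $Z[t]$ that is permissible for the pullback $\IE_1[t]$ is permissible for $\IE_2[t]$. We write $\IE_1\sim\IE_2$ if both inclusions hold.
\end{Def}

These relations pass to $Z[t]$, to open subschemes, and to transforms under an LSB permissible for $\IE_1$. Call an LSB \emph{birational} if $D_i\ne Z_i^\circ$ for all $i$. An LSB that is not birational is permissible only for $J=0$.

\begin{Lem}\label{Lem:perm}
A birational LSB is permissible for $(J,b)$ if and only if $\ord_\eta J\ge b\ord_\eta H_i$ for all $1\le i\le\ell$ and all generic points $\eta$ of the exceptional divisor of $Z_i\to Z_{i-1}^\circ$.
\end{Lem}

\begin{proof}
An ideal has order at least $b$ everywhere on a regular center if and only if this holds at its generic points. The order at such a point is the order along the corresponding exceptional component. Now use induction on $i$.
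\end{proof}

Let $(x)=(x_1,\ldots,x_n)$ be a regular system of parameters of a regular local ring $(R,M,K)$. Every $f\in R$ has a finite expansion $f=\sum C_Ax^A$ with $C_A\in R^\times\cup\{0\}$ \cite[Proposition 2.1]{CP19}. We say that $x^A$ \emph{occurs} if $C_A\ne0$.

An element $f$ lies in an ideal $I$ generated by monomials if and only if every monomial that occurs is divisible by one of the generators. Indeed, suppose some occurring $x^A$ is not, and take $A$ minimal. Then $I$ and all other terms of $f$ lie in $\id{x_1^{A_1+1},\ldots,x_n^{A_n+1}}$, whereas $x^A$ does not, since $(x)$ is a regular sequence. So $f\notin I$.

It follows that, for weights $\omega\in\IR^n_{>0}$, the number $\nu(f)=\min\{\omega\cdot A\mid C_A\ne0\}$ is independent of the expansion, and that $\gr_\nu R=K[X_1,\ldots,X_n]$ is a polynomial ring. Thus $\nu$ is a valuation, the \emph{monomial valuation} with weights $\omega$. The same formula extends it to $\hR$. We call $\nu$ \emph{admissible} for $(J,b)$ if $\nu(J)\ge b$.

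\begin{Lem}\label{Lem:same}
Let $\nu,\nu'$ be the monomial valuations with the same weights $\omega$ for two regular systems of parameters $(x),(x')$. If $\nu(x_i')\ge\omega_i$ for all $i$, then $\nu=\nu'$.
\end{Lem}

\begin{proof}
For every $c$ we have $\{\nu'\ge c\}\subset\{\nu\ge c\}$. Both ideals have colength $\#\{A\mid\omega\cdot A<c\}$.
\end{proof}

An \emph{$F$-subset} is a closed convex set $P\subset\IR^e_{\ge0}$ with $P+\IR^e_{\ge0}\subset P$. A \emph{rational polyhedron} is the $F$-subset generated by a finite, possibly empty, set of rational points. We write $w\cdot P\ge1$ if $w\cdot v\ge1$ for all $v\in P$. By the separation theorem, an $F$-subset is cut out in $\IR^e_{\ge0}$ by the inequalities of this form with $w\in\IR^e_{>0}$.

\begin{Def}
Fix $(u)$ and let $y=(y_1,\ldots,y_r)\in\cY$. The \emph{projected polyhedron} $\Delta(\IE;u;y)$ is generated by the points $A/(b-|B|)$, where $|B|<b$ and $u^Ay^B$ occurs in an element of $J$. It suffices to use generators of $J$, so this is a rational polyhedron. Put $\delta(\IE;u;y)=\inf\{|v|\mid v\in\Delta(\IE;u;y)\}$.
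\end{Def}

For $w\in\IR^e_{>0}$, let $\nu_{w,y}$ be the monomial valuation with weight $w_i$ on $u_i$ and weight $1$ on every $y_j$. By definition,
\begin{equation}\label{eq:dict}
w\cdot\Delta(\IE;u;y)\ge1\iff\nu_{w,y}(J)\ge b.
\end{equation}

\begin{Rk}\label{Rk:approx}
By Lemma~\ref{Lem:same}, $\nu_{w,y}$ does not change if $(y)$ is modified by elements of a sufficiently high power of $M\hR$. So, as long as only finitely many $w$ are involved, we may assume that $(y)$ lies in $R$.
\end{Rk}

Suppose $J\subset M^b$. For $f\in J$, the class $\ini(f,b)\in M^b/M^{b+1}$ is a form of degree $b$ on the tangent space $\cT=(M/M^2)^*$. These forms define the \emph{tangent cone} of $\IE$. The \emph{directrix} $\Dir(\IE)$ is the subspace of those $\xi\in\cT$ for which each of the forms satisfies $F(X+\theta\xi)=F(X)$, with $\theta$ a variable. The map of the introduction is $\pi=(U_1,\ldots,U_e)\colon\cT\to K^e$. A vector in $\Dir(\IE)\cap\ker\pi$ also leaves the forms $F(0,Y)$ invariant. Hence (H) implies that $\pi$ is injective on $\Dir(\IE)$.

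\section{Characteristic polyhedra of pairs}

We use three known theorems.
\begin{itemize}
\item Every set of pairwise incomparable monomial ideals in a polynomial ring in finitely many variables over a field is finite \cite[Theorem 1.1]{Ma}.
\item A finite system of polynomial equations over a complete Noetherian local ring has a solution if it has one modulo every power of the maximal ideal (\cite{PP}, see also \cite{Ro}).
\item A finite system of polynomial equations over an excellent Henselian local ring has a solution if it has one in the completion \cite{Po}.
\end{itemize}

\begin{Thm}[Theorem~\ref{A}]\label{Thm:finite}
Let $\IE$ be a pair on a regular local ring $R$, and let $(u)$ be part of a regular system of parameters. The family $\{\Delta(\IE;u;y)\mid y\in\cY\}$ has only finitely many minimal members, and every member contains a minimal one. If $R$ is excellent and Henselian, every minimal member is given by a system $(y)$ in $R$.
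\end{Thm}

\begin{proof}
Write $\Delta(y)=\Delta(\IE;u;y)$. For an $F$-subset $P$, put
\[
\Gamma_P=\Big\{(A,B)\in\IZ^{e+r}_{\ge0}\ \Big|\ |B|\ge b,\ \text{ or }\ |B|<b\text{ and }\tfrac{A}{b-|B|}\in P\Big\}.
\]
This set is stable under adding elements of $\IZ_{\ge0}^{e+r}$, so it is the set of exponents of a monomial ideal. Let $G_P$ be its finite set of minimal elements. Then
\begin{equation}\label{eq:contained}
\Delta(y)\subset P\iff J\hR\subset\id{u^Ay^B\mid(A,B)\in G_P}.
\end{equation}
Since $\Delta(y)$ is generated by points of the form $A/(b-|B|)$, we have $\Delta(y)\subset\Delta(z)$ if and only if $\Gamma_{\Delta(y)}\subset\Gamma_{\Delta(z)}$. By Maclagan's theorem, there are only finitely many minimal members.

By Zorn's lemma, the second assertion follows if the intersection $P$ of any non-empty chain of members contains a member. Fix generators $f_1,\ldots,f_m$ of $J$ and a regular system of parameters $(x)$ of $R$. Consider the equations
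\begin{equation}\label{eq:system}
f_k=\sum_{(A,B)\in G_P}c_{k,A,B}\,u^Ay^B\quad(1\le k\le m),\qquad y=\Theta\cdot x,\qquad x=\Theta'\cdot(u,y).
\end{equation}
The unknowns are the $y_j$, the $c_{k,A,B}$, and the entries of the matrices $\Theta,\Theta'$. The last two equations say that $y\in\cY$, and then the first ones say that $\Delta(y)\subset P$.

Let $d\ge1$. The set $\Gamma_P$ is the intersection of the $\Gamma_Q$ for $Q$ in the chain, and only finitely many exponents have degree less than $d$. So for some $\Delta(y)$ in the chain, $\Gamma_{\Delta(y)}$ and $\Gamma_P$ agree in degrees less than $d$. By \eqref{eq:contained}, this $(y)$ extends to a solution of \eqref{eq:system} modulo $M^d\hR$. As $d$ is arbitrary, \eqref{eq:system} has a solution in $\hR$, as required.

If $R$ is excellent and Henselian and $P$ is a minimal member, then \eqref{eq:system} has a solution in $\hR$ and hence in $R$. Minimality gives $\Delta(y)=P$ for this solution.
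\end{proof}

\begin{Ex}\label{Ex:many}
Let $(u,y)$ be a regular system of parameters of $R$ with $e\ge2$ and $r\ge1$, and let $s\ge2$. For $1\le j\le s$, with $i$ running through $\{1,\ldots,s\}\setminus\{j\}$, put
\[
m_j=\sum_{i\ne j}\min(i,j),\quad
v_j=(s^2+j,\ s+1-j,\ 0,\ldots,0),\quad
g_j=\frac{u^{v_j}}{u_1^{m_j}}\prod_{i\ne j}(y_r-u_1^i).
\]
As $m_j<s^2$, we have $g_j\in M^2$. Let $J_s=\id{g_1^b,\ldots,g_s^b}$ and $y^{(j)}=(y_1,\ldots,y_{r-1},y_r-u_1^j)$. We claim:
\begin{enumerate}
\item[(a)] $J_s\subset\id{y_r-u_1^j,\ u^{v_j}}^b$ for every $j$;
\item[(b)] for every $z\in\cY$, some $v_j$ lies in $\Delta((J_s,b);u;z)$.
\end{enumerate}
Modulo $y_r-u_1^j$, the element $g_j$ is a multiple of $u^{v_j}$ and the other $g_i$ vanish. This gives (a).

For (b), work in the discrete valuation ring $\hR/\id{z,u_2,\ldots,u_e}$ and choose $j$ with $\ord(y_r-u_1^j)$ maximal. Then $\ord(y_r-u_1^i)\le\ord(u_1^j-u_1^i)=\min(i,j)$ for $i\ne j$. So some $u_1^a$ with $a\le bm_j$ occurs in the $(u,z)$-expansion of $\prod_{i\ne j}(y_r-u_1^i)^b$. Hence a divisor of $u^{bv_j}$ occurs in $g_j^b$, which proves (b).

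The $v_j$ are pairwise incomparable. Thus the minimal projected polyhedra of $(J_s,b)$ are exactly the $s$ orthants $v_j+\IR^e_{\ge0}$.
\end{Ex}

\section{Saturated polyhedra and equivalence of pairs}

Recall $W(P)$ and $P^\sat$ from the introduction. We have $P\subset P^\sat$ and $W(P^\sat)=W(P)$, and $P^\sat\subset Q^\sat$ if and only if $W(P)\supset W(Q)$. The set $W(P)$ is closed in $(0,1]^e$ and stable under increasing coordinates within $(0,1]^e$. Hence its rational points are dense in it.

For $I\subset\{1,\ldots,e\}$, put $v_I=\sum_{i\in I}v_i\epsilon_i$. The saturation is obtained by projecting from the unit vectors; projections of this kind also appear in \cite{ScBM}.

\begin{Lem}\label{Lem:sat}
Let $P$ be a rational polyhedron. Then $P^\sat$ is the rational polyhedron generated by the points
\[
\frac{v-v_I}{1-|v_I|},\qquad v\text{ a vertex of }P,\quad I\subset\{1,\ldots,e\},\quad|v_I|<1.
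\]
For $w\in\IR^e_{>0}$, we have $w\cdot P^\sat\ge1$ if and only if $\bar w\cdot P\ge1$.
\end{Lem}

\begin{proof}
Let $Q$ be generated by these points. For $v\in\IR^e_{\ge0}$ we have
\[
\bar w\cdot v=\min_I\big(|v_I|+w\cdot(v-v_I)\big).
\]
Hence $w\cdot Q\ge1$ if and only if $\bar w\cdot P\ge1$. In particular $W(Q)=W(P)$. Moreover, every inequality $w\cdot Q\ge1$ follows from the one given by $\bar w\in W(P)$. So $Q=P^\sat$.
\end{proof}

\begin{Ex}
In \cite[Example 3.6]{Sc}, one of two equivalent pairs has the single vertex $v=(\frac{d-1}d,\frac{d-1}d)$, and the other has the extra vertex $(\frac{d-2}{d-1},1)$. The latter lies on the segment from $v$ to $(0,d-1)$. Both saturations are generated by $v$, $(0,d-1)$ and $(d-1,0)$.
\end{Ex}

\begin{Def}
A \emph{test valuation} of $Z$ is a monomial valuation with weights in $(0,1]$, for some regular system of parameters of a local ring of some $Z[t]$.
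\end{Def}

The next two lemmas pass from test valuations to blowups and back.

\begin{Lem}\label{Lem:val-to-seq}
Let $Z$ be excellent, let $z\in Z$, and let $\nu$ be a monomial valuation on $\cO_{Z,z}$ with rational weights in $(0,1]$. There is an LSB over $Z[T]$, with one variable $T$, that is permissible for a pair $\IE[T]$ if and only if $\nu$ is admissible for $\IE$.
\end{Lem}

\begin{proof}
Let $(x)$ be the parameters, and write the weights as $a_i/N$ with integers $1\le a_i\le N$. By excellence, $z$ has an affine neighborhood $\Spec S$ such that $(x)$ is a regular sequence in $S$ and $\bar S=S/\id{x}$ is a regular domain. For $0\le k\le N$, put
\[
S_k=S[T,X_1,\ldots,X_n]/\id{x_i-T^{\min(a_i,k)}X_i\mid1\le i\le n}.
\]
Then $S_0=S[T]$, and $S_k/\id{T}=\bar S[X]$ for $k\ge1$. For $k<N$, let $D_k\subset\Spec S_k$ be defined by $T$ and the $X_i$ with $a_i>k$. It is the spectrum of a polynomial ring over $\bar S$. By induction on $k$, the ring $S_k$ is a regular domain, these equations form a regular sequence, and $\Spec S_{k+1}$ is the $T$-chart of the blowup of $D_k$. We obtain an LSB with $H_k=\id{T^k}$ on $\Spec S_k$.

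Substituting $x_i=T^{\min(a_i,k)}X_i$ in an expansion shows that, for $k\ge1$, the $T$-adic order of $S_k$ induces on $\cO_{Z,z}$ the monomial valuation $\nu_k$ with weights $\min(a_i,k)$. By Lemma~\ref{Lem:perm}, the LSB is permissible if and only if $\nu_k(J)\ge kb$ for $1\le k\le N$. Now $\nu_N=N\nu$. Also $\nu_k\ge k\nu$, because $\min(a_i,k)\ge ka_i/N$. So the condition is $\nu(J)\ge b$.
\end{proof}

\begin{Lem}\label{Lem:seq-to-val}
Consider a birational LSB over $Z$ of length $\ell\ge1$. Let $\eta$ be a generic point of its last exceptional divisor, let $z_0\in Z$ be its image, and put $N=\ord_\eta H_\ell$. Then there are a point $z$ of some $Z[t]$ above $z_0$ and a regular system of parameters $(u,y)$ at $z$, with $u$ a single element, such that
\[
\nu_{1/N,\,y}=\tfrac1N\ord_\eta\quad\text{on }\cO_{Z,z_0}.
\]
\end{Lem}

\begin{proof}
The discrete valuation ring $V=\cO_{Z_\ell,\eta}$ is essentially of finite type over $\cO_{Z,z_0}$. So it is a quotient of a local ring $L=\cO_{Z[t],z}$ with $z$ above $z_0$. Both rings are regular. Hence $V=L/\id{y}$ for a regular system of parameters $(u,y)$ of $L$, and $u$ maps to a uniformizer of $V$.

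For $m\ge0$, let $L_m$ be the localization of $L[y/u^m]$ at $\id{u,y/u^m}$. The rings $L=L_0\subset L_1\subset\cdots$ are the successive quadratic transforms of $L$ along the regular curve $\Spec V$. They are regular with parameters $(u,y/u^m)$, and $L_m/\id{y/u^m}=V$, compatibly in $m$.

Put $n_i=\ord_\eta H_i$. We construct $Z$-morphisms $\varphi_i\colon\Spec L_{n_i}\to Z_i$ that extend the canonical morphisms $\Spec V\to Z_i$ and satisfy $H_iL_{n_i}=u^{n_i}L_{n_i}$. For $i=0$, take the projection. Suppose that $\varphi_i$ is given and $i<\ell$. It sends the closed point to the image of $\eta$, so it factors through $Z_i^\circ$. Let $I$ be the ideal of $D_i$ and put $c=n_{i+1}-n_i$, so that $IV=u^cV$. Then $IL_{n_i}$ is contained in $\id{u^c,y/u^{n_i}}$, and it contains an element congruent to $u^c$ modulo $\id{y/u^{n_i}}$. Since $y/u^{n_i}=u^c\cdot y/u^{n_{i+1}}$, this element becomes $u^c$ times a unit in $L_{n_{i+1}}$, and
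\[
IL_{n_{i+1}}=u^cL_{n_{i+1}}.
\]
The universal property of the blowup gives $\varphi_{i+1}$, with $H_{i+1}L_{n_{i+1}}=u^{n_i+c}L_{n_{i+1}}$. Its restriction to $\Spec V$ is the canonical morphism, by the uniqueness in the universal property.

Finally, $\varphi_\ell$ sends the closed point to $\eta$, so it induces a local homomorphism $V\to L_N$ of $\cO_{Z,z_0}$-algebras. As $H_\ell L_N=u^NL_N$ and $N\ge1$, a uniformizer of $V$ has $u$-adic order one in $L_N$. So the $u$-adic order of $L_N$ induces $\ord_\eta$ on $\cO_{Z,z_0}$. On $L$ it induces $N\nu_{1/N,y}$, because $L_N/\id u$ is a localization of the polynomial ring in the $y_j/u^N$ over the residue field of $L$.
\end{proof}

\begin{Thm}[Theorem~\ref{B}]\label{Thm:criterion}
Let $\IE_1=(J_1,b_1)$ and $\IE_2=(J_2,b_2)$ be pairs on an excellent regular irreducible scheme $Z$. The following are equivalent.
\begin{enumerate}
\item $\IE_1\subset\IE_2$.
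\item $\Sigma(\IE_1[t];u;y)\supset\Sigma(\IE_2[t];u;y)$ for all $(t)$, all $z\in Z[t]$ and all regular systems of parameters $(u,y)$ at $z$.
\item Every test valuation admissible for $\IE_1$ is admissible for $\IE_2$.
\item $\delta(\IE_1[t];u;y)\le\delta(\IE_2[t];u;y)$ for all $(t)$, all $z\in\Sing(\IE_1[t])$ and all regular systems of parameters $(u,y)$ at $z$ with $e=1$.
\end{enumerate}
\end{Thm}

\begin{proof}
Given $z$ and $(u,y)$, put $W_i=W(\Delta(\IE_i[t];u;y))$ and $\delta_i=\delta(\IE_i[t];u;y)$. Condition (2) says that always $W_1\subset W_2$. By \eqref{eq:dict}, this is (3), as $(y)$ may be empty.

Assume (1). Lemma~\ref{Lem:val-to-seq} for $Z[t]$ shows that every rational point of $W_1$ lies in $W_2$. By density $W_1\subset W_2$, which is (2).

Assume (2), and let $z\in\Sing(\IE_1[t])$ and $e=1$. Then $\delta_1\ge1$. For every real $d$ with $1\le d\le\delta_1$, we have $1/d\in W_1\subset W_2$, so $d\le\delta_2$. This gives (4).

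Assume (4). If $J_1=0$, take one variable $t$, the generic point of $V(t)$, and $u=t$. We get $\delta_2=\infty$, so $J_2=0$ and (1) holds. If $J_1\ne0$, consider an LSB over some $Z[t]$ that is permissible for $\IE_1[t]$. It is birational. Let $\eta$ be a generic point of its $i$-th exceptional divisor and $N=\ord_\eta H_i$. Apply Lemma~\ref{Lem:seq-to-val} to the first $i$ blowups. For the resulting $z$ and $(u,y)$, and for $k=1,2$,
\[
\ord_\eta J_k\ge Nb_k\iff\nu_{1/N,y}(J_k)\ge b_k\iff\delta_k\ge N.
\]
This holds for $k=1$ by Lemma~\ref{Lem:perm}. In particular $\delta_1\ge1$, so $z$ is a singular point of the pullback of $\IE_1$. By (4), it holds for $k=2$. Lemma~\ref{Lem:perm} now shows that the LSB is permissible for $\IE_2[t]$.
\end{proof}

The orders of a pair at all points do not determine its class, so Hironaka's Numerical Exponent Theorem has no converse; see the discussion after \cite[Proposition 1.8]{Sc}. By Theorem~\ref{Thm:criterion}, the numbers $\delta$, whose invariance is \cite[Proposition 4.6]{Sc}, do determine it.

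\section{Characteristic polyhedra of idealistic exponents}

From now on, pairs live on a regular local ring $R$ and satisfy $J\subset M^b$. We abbreviate $\Sigma(y)=\Sigma(\IE;u;y)$ and $W(y)=W(\Sigma(y))$. Thus $W(y)$ is the set of $w\in(0,1]^e$ with $\nu_{w,y}(J)\ge b$. It contains $(1,\ldots,1)$.

\begin{Cor}\label{Cor:inv}
The set $\Sigma(\IE;u)$ is a rational polyhedron. If $R$ is excellent, then the polyhedra $\Sigma(\IE;u;y)$ for $y\in\cY$, the polyhedron $\Sigma(\IE;u)$, and $\Dir(\IE)$ are invariant under $\sim$.
\end{Cor}

\begin{proof}
Saturation preserves inclusions, so the first claim follows from Theorem~\ref{Thm:finite} and Lemma~\ref{Lem:sat}. The invariance of the polyhedra follows from Theorem~\ref{Thm:criterion} and Remark~\ref{Rk:approx}. For the directrix (cf.\ \cite[Proposition A]{Sc}), let $0\ne\xi\in\cT$ and choose a regular system of parameters $(u',y')$ with $u'$ a single element and $Y'(\xi)=0$. Then $\xi\in\Dir(\IE)$ if and only if $\delta(\IE;u';y')>1$.
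\end{proof}

For $y\in\cY$, let $\xi_i(y)\in\cT$ be the vector dual to $U_i$ in the basis $(U,Y)$. It satisfies $\pi(\xi_i(y))=\epsilon_i$.

\begin{Lem}\label{Lem:free}
If $w\in W(y)$ and $w_i<1$, then $\xi_i(y)\in\Dir(\IE)$. In particular, $i$ is free.
\end{Lem}

\begin{proof}
A monomial of degree $b$ that is divisible by $u_i$ has weight less than $b$. So the forms $\ini(f,b)$, $f\in J$, do not involve $U_i$.
\end{proof}

\begin{Prop}\label{Prop:directed}
Suppose that $\pi$ is injective on $\Dir(\IE)$. For all $y,z\in\cY$ there is $y'\in\cY$ with $\Sigma(y')\subset\Sigma(y)\cap\Sigma(z)$.
\end{Prop}

\begin{proof}
Put $P=\Sigma(y)$ and $Q=\Sigma(z)$. Expanding the $z_j$ in $(u,y)$ gives a finite sum
\[
z=G\cdot y+\sum_{A\ne0}\rho_Au^A,
\]
where $G$ is a matrix over $\hR$ and the entries of the vectors $\rho_A$ are units or zero. Reduction modulo $\id u$ shows that $G$ is invertible. Define $y',z'\in\cY$ by
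\[
y'=G\cdot y+\sum_{A\in P}\rho_Au^A,\qquad z'=z-\sum_{A\in Q\setminus P}\rho_Au^A.
\]
For $w\in W(P)$ we have $\nu_{w,y}(y'_j)\ge1$, so $\nu_{w,y'}=\nu_{w,y}$ by Lemma~\ref{Lem:same}. Hence $W(P)\subset W(y')$, and likewise $W(Q)\subset W(z')$. Moreover,
\[
z'=y'+\sum_{A\in\cA}\rho_Au^A,\qquad\cA=\{A\notin P\cup Q\mid\rho_A\ne0\}.
\]
It suffices to show $\cA=\varnothing$, for then $y'=z'$ is as required.

\emph{Step 1: $|A|\ge2$ for all $A\in\cA$.}
Suppose $\epsilon_i\in\cA$. As $\epsilon_i\notin P\cup Q$, both $W(P)$ and $W(Q)$ contain a weight whose $i$-th entry is less than one. By Lemma~\ref{Lem:free}, $\xi_i(y')$ and $\xi_i(z')$ lie in $\Dir(\IE)$. They have the same image under $\pi$, so they are equal. Evaluating $Z'-Y'$ on this vector gives $\rho_{\epsilon_i}\equiv0$ modulo $M\hR$, a contradiction.

\emph{Step 2: choice of a weight.}
Suppose $\cA\ne\varnothing$. Since $\cA\cap P=\varnothing$, there is $w\in W(P)$ with
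\[
c:=\min_{A\in\cA}w\cdot A<1.
\]
Let $I=\{i\mid w_i=1\}$. After increasing the $w_i$ with $i\notin I$ slightly, we may assume that they are linearly independent over $\IQ$. A point of $\cA$ at which the minimum is attained is supported outside $I$, and so it is unique. Call it $v$.

Put $w'_i=\min(w_i/c,1)$. Then $w'_i=1$ for $i\in I$, and $w'_i>w_i$ for $i\notin I$. As $|v|\ge2$, we have $w_i<c$ whenever $v_i\ne0$. Hence $w'\cdot v=1$. Let $A\in\cA\setminus\{v\}$. If $A_i\ne0$ for some $i$ with $w'_i=1$, then $w'\cdot A>1$ because $|A|\ge2$. Otherwise $w'\cdot A=w\cdot A/c>1$.

By Lemma~\ref{Lem:same}, $\nu:=\nu_{w',y'}$ equals $\nu_{w',z'}$. In $\gr_\nu\hR$ we have
\[
Z'=Y'+\lambda U^v,
\]
where $\lambda\in K^r\setminus\{0\}$ is the residue of $\rho_v$.

\emph{Step 3: $v\in Q$.}
Let $f\in J$, and write $\ini(f,b)=F(U,Y')$. This form involves only those $U_i$ with $i\in I$, by Lemma~\ref{Lem:free}. Every monomial of the $(u,y')$-expansion of $f$ has $w$-weight at least $b$. If it involves some $u_i$ with $i\notin I$, its $w'$-weight is therefore greater than $b$. If not, its $w'$-weight is its degree. Hence the class of $f$ in degree $b$ of $\gr_\nu\hR$ is
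\[
F(U,Y')=F(U,Z'-\lambda U^v).
\]
The vector with coordinates $(0,\lambda)$ lies in $\ker\pi$, so it is not in $\Dir(\IE)$. Thus we can choose $f$ such that $F(U,Z'-\lambda\theta)$ contains a monomial $U^CZ'^B\theta^k$ with $k\ge1$. Here $|C|+|B|+k=b$. The substitution $\theta=U^v$ causes no cancellation, since $v\ne0$ is supported outside $I$. So $u^{C+kv}z'^B$ occurs in the $(u,z')$-expansion of $f$. For every $w''\in W(Q)\subset W(z')$ we obtain
\[
b\le w''\cdot C+|B|+k\,w''\cdot v\le b-k+k\,w''\cdot v.
\]
So $w''\cdot v\ge1$, and $v\in Q^\sat=Q$. This contradicts $v\in\cA$.
\end{proof}

\begin{Thm}[Theorem~\ref{C}]\label{Thm:attained}
Let $\IE=(J,b)$ be a pair on a regular local ring with $J\subset M^b$.
\begin{enumerate}
\item If $\pi$ is injective on $\Dir(\IE)$, or if at most one index is free, then there is $y^*\in\cY$ with $\Sigma(\IE;u;y^*)=\Sigma(\IE;u)$.
\item Otherwise, for every $s\ge2$ there is a pair $\widetilde\IE=(\widetilde J,b)$ with the same tangent cone such that $\{\Sigma(\widetilde\IE;u;y)\mid y\in\cY\}$ has at least $s$ minimal members.
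\end{enumerate}
\end{Thm}

\begin{proof}
(1) By Theorem~\ref{Thm:finite}, $\Sigma(\IE;u)$ is the intersection of finitely many $\Sigma(y^{(i)})$. In the first case, apply Proposition~\ref{Prop:directed} repeatedly. In the second case, Lemma~\ref{Lem:free} shows that all $W(y)$ are intervals on one edge of the cube, ending at $(1,\ldots,1)$. So the $\Sigma(y^{(i)})$ are totally ordered, and we take the smallest.

(2) Say that $1$ and $2$ are free. Choose $\xi_1,\ldots,\xi_e\in\cT$ with $\pi(\xi_i)=\epsilon_i$ and $\xi_1,\xi_2\in\Dir(\IE)$. Add a basis of $\ker\pi$ whose last vector lies in $\Dir(\IE)$. The dual basis has the form $(U,Y)$; lift $(Y)$ to a system $(y)$ in $R$. The forms $\ini(f,b)$ do not involve $U_1,U_2,Y_r$. Lift a basis of them to elements of $\id{u_3,\ldots,u_e,y_1,\ldots,y_{r-1}}^b$. Let $\widetilde J$ be generated by these lifts and the ideal $J_s$ of Example~\ref{Ex:many}. The tangent cone is unchanged, because $J_s\subset M^{2b}$.

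We use the notation of that example. By (b), every $\Sigma(\widetilde\IE;u;z)$ contains some $v_i$. By (a),
\[
\widetilde J\subset\id{u_3,\ldots,u_e,\ y^{(j)},\ u^{v_j}}^b.
\]
So $\nu_{w,y^{(j)}}$ is admissible for $\widetilde\IE$ whenever $w=(w_1,w_2,1,\ldots,1)$ and $w\cdot v_j\ge1$. Let $i\ne j$, and choose $k\in\{1,2\}$ with $(v_i)_k<(v_j)_k$. Take $w_k=1/(v_j)_k$ and $w_{3-k}$ small. Then $w\cdot v_i<1\le w\cdot v_j$, so $v_i\notin\Sigma(\widetilde\IE;u;y^{(j)})$.

Hence no member of the family lies in two of the $s$ polyhedra $\Sigma(\widetilde\IE;u;y^{(j)})$. Each of these contains a minimal member, by Theorem~\ref{Thm:finite}.
\end{proof}

\begin{Rk}\label{Rk:H}
Under (H), the proof of Proposition~\ref{Prop:directed} also works for the unsaturated polyhedra. One allows all positive weights, omits Step 1, takes $I=\varnothing$ and $w'=w/c$, and uses $F(0,Y')$ in place of $F$. This recovers \cite[Theorem B]{Sc}. By that theorem, (H) implies
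\[
\Sigma(\IE;u)=\Delta(\IE;u)^\sat.
\]
\end{Rk}

We say that $R$ \emph{has Hasse--Schmidt derivatives along $(u)$} if there is a ring homomorphism $\tau\colon R\to R[[\sigma_1,\ldots,\sigma_e]]$ that is the identity modulo $\id\sigma$ and satisfies $\tau(u_i)=u_i+\sigma_i$. This holds for $R=K[[u,y]]$. By infinitesimal lifting, it also holds if $R$ is essentially smooth over a polynomial ring $\Lambda[u]$. That is the case if $R$ is essentially of finite type over a perfect field. It is also the case if $R$ is essentially of finite type over $\IZ$ with residue characteristic $p\notin\id u+M^2$.

\begin{Thm}[Theorem~\ref{D}]\label{Thm:optimal}
Let $R$ be excellent.
\begin{enumerate}
\item Let $P,Q\subset\{|v|\ge1\}$ be rational polyhedra. There are pairs $\IE_1\sim\IE_2$ on $R$ that satisfy {\rm(H)} and have $\Delta(\IE_1;u)=P$ and $\Delta(\IE_2;u)=Q$ if and only if $P^\sat=Q^\sat$.
\item If $R$ has Hasse--Schmidt derivatives along $(u)$, then every pair $\IE$ is equivalent to a pair $\IE^\tau$ with $\Delta(\IE^\tau;u;y)=\Sigma(\IE;u;y)$ for all $y\in\cY$. Hence $\Sigma(\IE;u)=\Delta(\IE^\tau;u)$ is the largest characteristic polyhedron of a representative of $\IE_\sim$.
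\end{enumerate}
\end{Thm}

\begin{proof}
(1) The condition is necessary by Corollary~\ref{Cor:inv} and Remark~\ref{Rk:H}. For the converse, fix $y\in\cY$ in $R$ and a common denominator $b$ of all vertices. Put
\[
\IE_P=\big(\id y^b+\id{u^{bv}\mid v\text{ a vertex of }P},\ b\big).
\]
This pair satisfies (H). Its projected polyhedron equals $P$ for $(y)$ and contains $P$ for every other system. So $\Delta(\IE_P;u)=P$.

Let $\nu$ be a test valuation of $\Spec R$. Since $R[t]/\id{u_i}$ is regular, $u_i$ has order at most one at every point of $\Spec R[t]$. Hence
\begin{equation}\label{eq:le1}
w_i:=\nu(u_i)\in[0,1].
\end{equation}
Now $\nu$ is admissible for $\IE_P$ if and only if all $\nu(y_j)\ge1$ and $w\cdot P\ge1$. The last condition means that $w$ lies in the closure of $W(P)$. So $W(P)=W(Q)$ implies $\IE_P\sim\IE_Q$, by Theorem~\ref{Thm:criterion}.

(2) Write $\tau(f)=\sum_\alpha\partial_\alpha(f)\sigma^\alpha$, and put
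\[
\IE^\tau=\Big(\sum_{|\alpha|<b}\id{\partial_\alpha J}^{\,b!/(b-|\alpha|)},\ b!\Big).
\]
Let $L$ be a local ring of $R[t]$. Then $\tau$ extends to $L\to L[[\sigma]]$, fixing $(t)$. Given a monomial valuation $\nu$ on $L$, extend it to a monomial valuation $\tilde\nu$ on $L[[\sigma]]$ by giving each $\sigma_i$ weight one. By construction, $\nu$ is admissible for $\IE^\tau$ if and only if $\tilde\nu(\tau J)\ge b$.

Suppose that $\nu$ is a test valuation, with parameters $(x)$. From $\tau(x_i)\in x_i+\id\sigma$ we get $\tilde\nu(\tau x_i)\ge\nu(x_i)$, so $\tilde\nu\circ\tau\ge\nu$. The constant term gives the opposite inequality. Thus $\IE^\tau\sim\IE$ by Theorem~\ref{Thm:criterion}. (This is a case of Hironaka's Diff Theorem \cite{Hi05}.)

Next let $\nu=\nu_{w,y}$ with arbitrary $w\in\IR^e_{>0}$. By Remark~\ref{Rk:approx} for $w$ and $\bar w$, we may assume that $(y)$ lies in $R$. The element $\tau(u_i)$ has value $\bar w_i$. Its initial form is $U_i$, $U_i+\sigma_i$ or $\sigma_i$, according as $w_i<1$, $w_i=1$ or $w_i>1$. The element $\tau(y_j)$ has value one, and its initial form is $Y_j$ plus a linear form in $(\sigma)$. These initial forms are algebraically independent over $K$. Applying $\tau$ to an expansion therefore gives $\tilde\nu\circ\tau=\nu_{\bar w,y}$. By \eqref{eq:dict} and Lemma~\ref{Lem:sat},
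\[
w\cdot\Delta(\IE^\tau;u;y)\ge1\iff\bar w\cdot\Delta(\IE;u;y)\ge1\iff w\cdot\Sigma(\IE;u;y)\ge1.
\]
So the first and the last polyhedron agree. Finally, every $\IE_1\sim\IE$ satisfies $\Delta(\IE_1;u)\subset\Sigma(\IE_1;u)=\Sigma(\IE;u)$.
\end{proof}

In general one has to saturate before intersecting over $\cY$. Without a hypothesis, not even the number $\inf\{|v|\mid v\in\Delta(\IE;u)\}$ is invariant.

\begin{Ex}
Let $R$ have parameters $(u_1,u_2,y)$. Put $\IE_i=(J_i,2)$, where
\[
J_1=\id{u_2y^2,\ u_1^2(y-u_1)^2},\qquad J_2=J_1+\id{y^4}.
\]
By \eqref{eq:le1}, a test valuation with $\nu(u_2y^2)\ge2$ has $\nu(y^4)\ge2$. So $\IE_1\sim\IE_2$. The polyhedra of $\IE_1$ for $y$ and for $y-u_1$ are the orthants with vertices $(2,0)$ and $(1,\frac12)$. Hence $|v|\ge\frac52$ on $\Delta(\IE_1;u)$. On the other hand, for any $z\in\cY$, one of $y$ and $y-u_1$ has order one modulo $\id{z,u_2}$. So some element of $J_2$ has order four there, and $(2,0)\in\Delta(\IE_2;u)$.
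\end{Ex}

\section{Faces, initial forms, and dependence on $(u)$}

In this section $R$ is excellent. Let $\IE_1\sim\IE_2$. Let $P_i$ be either $\Delta(\IE_i;u;y)$ for a fixed $y\in\cY$, or $\Delta(\IE_i;u)$ if both pairs satisfy (H). In both cases $W(P_1)=W(P_2)$. For weights with equal entries, this says that $P_1$ and $P_2$ have the same number $\delta=\inf|v|$, which is \cite[Theorem C]{Sc}. In fact whole faces agree.

\begin{Cor}
Let $w\in(0,1)^e$ satisfy $\min_{v\in P_1}w\cdot v=1$. Then the hyperplane $w\cdot v=1$ supports $P_2$ and cuts out the same face of $P_1$ and $P_2$. In particular, if $1<\delta<\infty$, the face $|v|=\delta$ is invariant under $\sim$.
\end{Cor}

\begin{proof}
Put $h_i(w')=\min_{v\in P_i}w'\cdot v$. For $w'$ near $w$, the vector $w'/h_1(w')$ lies in $(0,1)^e$ and is the smallest multiple of $w'$ in $W(P_1)=W(P_2)$. So $h_1=h_2$ near $w$. The face of $P_i$ defined by $w$ is the set of supergradients of the concave function $h_i$ at $w$. This set depends only on the germ of $h_i$ at $w$.
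\end{proof}

For $w\in W(y)$, let $\ini_w(\IE)\subset\gr_{\nu_{w,y}}\hR=K[U,Y]$ be the ideal generated by the classes in degree $b$ of the elements of $J$. The case $w=(\frac1\delta,\ldots,\frac1\delta)$ of the next result is \cite[Theorem D]{Sc}, and we follow the first step of the proof given there.

\begin{Prop}
Let $\IE_1=(J_1,b_1)\sim\IE_2=(J_2,b_2)$, let $y\in\cY$, and let $w\in W(y)$ be rational. Then $(\ini_w(\IE_1),b_1)\sim(\ini_w(\IE_2),b_2)$.
\end{Prop}

\begin{proof}
We may assume that $(x)=(u,y)$ lies in $R$. Let $c=\max(b_1,b_2)$, and write the weights as $a_i/N$ with $N$ and all $a_i$ divisible by $c$. The LSB of Lemma~\ref{Lem:val-to-seq}, with $S=R$, is permissible for both pairs. So their transforms $\IE_k^*=(T^{-Nb_k}J_kS_N,b_k)$ are equivalent. We have
\[
S_N/\id{T^c}=K[X,T]/\id{T^c}.
\]
For $f\in J_k$, substitute $x_i=T^{a_i}X_i$ in an expansion. All exponents of $T$ in $T^{-Nb_k}f$ are multiples of $c$. So its image in this quotient is the class of $f$ in degree $b_k$, viewed in $K[X]$.

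Let $\bar\nu$ be a test valuation on a local ring $\bar L$ of $K[X,t]$. Let $L$ be the local ring of $S_N[t]$ at the same point of $V(T)$, so that $L/\id{T^c}=\bar L[T]/\id{T^c}$. Use this identification to lift the parameters of $\bar\nu$ to $L$, with the same weights, and add $T$ with weight one. This defines a test valuation $\nu$ on $L$. The ideal $\{\nu\ge b_k\}$ contains $T^c$, and its image is $\bigoplus_{j<c}\{\bar\nu\ge b_k-j\}\,T^j$. So $\nu$ is admissible for $\IE_k^*$ if and only if $\bar\nu$ is admissible for $(\ini_w(\IE_k),b_k)$. Now apply Theorem~\ref{Thm:criterion} to $S_N$ and to $K[X]$.
\end{proof}

The bound $w_i\le1$ is needed here. The pairs $(u_1u_2^3,2)$ and $(\id{u_1u_2^3,u_2^6},2)$ are equivalent, by \eqref{eq:le1}. For $w=(2,\frac13)$, their initial ideals are $0$ and $\id{U_2^6}$.

Finally, $(u)$ enters only through idealistic exponents as well. This is an analogue of the main theorem of \cite{CJSc}. As usual, $\IE\cap(g,1)=(J+\id{g^b},b)$.

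\begin{Prop}
Let $(u)$ and $(u')$ be parts of regular systems of parameters, both of length $e$. If $\IE\cap(u_i,1)\sim\IE\cap(u'_i,1)$ for all $i$, then $\Sigma(\IE;u)=\Sigma(\IE;u')$.
\end{Prop}

\begin{proof}
Let $y\in\cY$ lie in $R$, let $w\in W(y)$, and put $\nu=\nu_{w,y}$. By symmetry and Remark~\ref{Rk:approx}, it suffices to show that $\nu$ is the monomial valuation with the same weights for some regular system of parameters $(u',y')$.

Fix $i$. Let $\nu_i$ have weight $\min(w_k/w_i,1)$ on $u_k$ and weight one on $(y)$. Then $\nu_i\ge\nu\ge w_i\nu_i$ and $\nu_i(u_i)=1$. So the test valuation $\nu_i$ is admissible for $\IE\cap(u_i,1)$, and hence for $\IE\cap(u_i',1)$. This gives $\nu(u'_i)\ge w_i\nu_i(u'_i)\ge w_i$.

Suppose that $\xi\in\cT$ is annihilated by $(U')$, by $(Y)$, and by the $U_k$ with $w_k=1$. Then $\xi\in\Dir(\IE)$ by Lemma~\ref{Lem:free}. So $\xi$ lies in $\Dir(\IE\cap(u'_i,1))=\Dir(\IE\cap(u_i,1))$ for all $i$. Thus all $U_i(\xi)=0$, and $\xi=0$. Therefore $(u')$ can be extended to a regular system of parameters by elements $y'_j$ with $\nu(y_j')=1$. Lemma~\ref{Lem:same} completes the proof.
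\end{proof}

\end{document}
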